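\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\re}{Re}

\title{Highly symmetric lines in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large packings made of highly symmetric lines can be. Fix a coherence $0<\mu<1$. For a primitive finite group of degree $d$, one highly symmetric line system of coherence at most $\mu$ has at most $\exp(O(\log^2 d))$ lines, and all such systems together have at most $\exp(O(\log^3 d))$ lines. Both orders are attained. For an arbitrary irreducible group the exponents are multiplied by the number of blocks of imprimitivity, and this is sharp up to logarithmic factors. The upper bounds also hold for systems of subspaces. Thus highly symmetric lines of primitive groups can form record kissing configurations in only finitely many dimensions. In contrast, we construct highly symmetric kissing configurations with more than $2^{d/10}$ points in $\R^d$.
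\end{abstract}

\maketitle

\section{Introduction}

Many good packings of points and lines are orbits of finite groups \cite{Sl}. Extending the highly symmetric frames of \cite{BrW}, Ganzhinov \cite{Ga} singled out the orbits of lines that are isolated by their stabilizers. An irreducible representation has finitely many of these highly symmetric line systems, so they can be listed and combined. This led to new lower bounds on the kissing number in dimensions 10, 11 and 14. It is natural to ask how far the method reaches, and which groups should be searched.

In this paper we answer these questions asymptotically. The decisive parameter is not the order of the group but its number $n$ of blocks of imprimitivity. Theorem \ref{thm:upper} shows that an irreducible group of degree $d$ has at most $\exp(O(n\log^3d))$ highly symmetric lines or subspaces with well separated orbits, and that each such orbit has size at most $\exp(O(n\log^2 d))$. The representations behind the kissing configurations of \cite{Ga} are primitive, that is, $n=1$. Theorem \ref{thm:cubic} shows that both exponents have the right order for primitive groups, at every coherence. In particular, a union of highly symmetric systems can be superpolynomially larger than any single orbit. At the other extreme, Theorem \ref{thm:exp} gives highly symmetric line systems of exponential size for monomial groups.

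These results do not improve the known lower bounds on the kissing number itself. In $\R^d$ it is at least $(2/\sqrt3)^{d+o(d)}$ \cite{Wy,JJP,CJMS}. The corresponding binary exponent is $0.2075\ldots$, while our highly symmetric configurations reach $0.1058\ldots$.

The classical large highly symmetric kissing configurations are the minimal vectors of the Barnes--Wall lattices \cite{BaW}, of size $\exp(\Theta(\log^2d))$. By Theorem \ref{thm:upper}, no single orbit of a primitive group improves the order of this exponent. Lattices with $\exp(\Omega(\sqrt d))$ minimal vectors were found recently by a counting argument \cite{LK}; see also \cite{BHLS}. The structure theory of primitive groups that we use is standard. It underlies the bounds on group orders in \cite{Co} and, through them, the work \cite{Gr} on transitive sets. Bounds on the order do not suffice here, since a primitive group can have order $(d+1)!$. The proof of Theorem \ref{thm:upper} depends on the classification of finite simple groups.

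Section 2 contains the definitions and the quoted results. In Section 3 we show that a well separated subspace has a large stabilizer of a restricted form. In Section 4 we use this to count highly symmetric lines and subspaces. The matching constructions are given in Section 5.

\section{Preliminaries}

Throughout, $d\geq2$, $G\leq\U(d)$ is a finite irreducible group, and logarithms are to base 2. For a subspace $U\subset\C^d$ of dimension $k$, where $0<k<d$, let $P_U$ be the orthogonal projection onto $U$ and let $G_U$ be the stabilizer of $U$. The \emph{coherence} of a system of $k$-dimensional subspaces is the largest value of $(\Tr(P_UP_{U'})/k)^{1/2}$ over distinct members $U,U'$. For lines spanned by unit vectors $u,u'$ this quantity is $|\langle u,u'\rangle|$. A \emph{kissing configuration} in $\R^d$ or in $\C^d=\R^{2d}$ is a set of unit vectors with $\re\langle v,w\rangle\leq1/2$ for $v\neq w$.

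\begin{definition}[Isolated subspaces]
A subspace $U$ is isolated if $G_U$ acts on it irreducibly and this representation of $G_U$ occurs in $\C^d$ with multiplicity one.
\end{definition}

The orbit of an isolated subspace is a highly symmetric system in the sense of \cite{Ga}. Conversely, by \cite[Section 3]{Ga}, every highly symmetric line system is the orbit of an isolated line of a finite irreducible group, once an invariant inner product is chosen. A line is isolated as soon as some subgroup acts on it by a character of multiplicity one.

\begin{definition}[Separated subspaces]
Let $0\leq\mu<1$. A $k$-dimensional subspace $U$ is $\mu$-separated if
\[
\re\Tr(P_Ug)\leq\mu k\quad\text{for all } g\in G\setminus G_U.
\]
\end{definition}

This condition covers two situations. First, the Cauchy--Schwarz inequality gives
\[
|\Tr(P_Ug)|^2=|\Tr(P_UgP_U)|^2\leq k\Tr(P_UP_{gU}),
\]
so $U$ is $\mu$-separated if its orbit has coherence at most $\mu$. Second, every vector of a $G$-invariant kissing configuration spans a $1/2$-separated line.

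The group $G$ is \emph{primitive} if it does not permute the summands of any nontrivial direct decomposition of $\C^d$. Groups of degree one count as primitive. In general, a \emph{block decomposition} is a decomposition
\[
\C^d=V_1\oplus\cdots\oplus V_n
\]
whose summands are permuted by $G$, such that the stabilizer of $V_i$ induces a primitive irreducible group $G_i$ on $V_i$. A permuted decomposition with the largest possible number of summands has this property. The blocks have a common dimension $b=d/n$. They are mutually orthogonal, because declaring them orthogonal defines a $G$-invariant inner product, and such a product is unique up to scale.

We use the following known results. A \emph{component} of a finite group is a quasisimple subnormal subgroup.

\begin{enumerate}
\item[(F1)] Distinct components commute. If $E$ is their product and $F$ is the Fitting subgroup, then $FE$ contains its own centralizer \cite[Section 31]{As}.

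\item[(F2)] For $m\geq8$ we have $\Aut(A_m)=S_m$, and the Schur multiplier of $A_m$ has order 2 \cite[Section 5.1]{KL}.

\item[(F3)] There is an absolute constant $C_0$ with the following property. If a nonabelian finite simple group $T$ is not $A_m$ with $m\geq8$, and $T$ has a nontrivial complex projective representation of degree $e$, then $\log|\Aut T|\leq C_0\log^2e$. This follows from the classification and \cite{LaS}. Indeed, a group of Lie type of rank $r$ over $\F_q$ satisfies $\log|\Aut T|=O(r^2\log q)$ and $\log e=\Omega(r\log q)$; see \cite[Chapter 5]{KL}.

\item[(F4)] For $r\geq3$ and a prime $p\geq5$, every proper subgroup of $\PSL(r,p)$ has index at least $(p^r-1)/(p-1)$ \cite[Table 5.2.A]{KL}.

\item[(F5)] Let $\psi(t)=e^{2\pi it/p}$. Suppose that $R\in\F_p(t)$ has a pole at infinity, and that its poles on the projective line over $\overline{\F}_p$ have orders $e_1,\ldots,e_s$, all prime to $p$. Then Weil's bound \cite{MM} states that
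\[
\Big|\sum_{t\in\F_p,\ R(t)\neq\infty}\psi(R(t))\Big|\leq\Big(\sum_{i=1}^s(e_i+1)-2\Big)\sqrt p .
\]

\item[(F6)] Let the prime power $q$ be a square, and let $R,\delta>0$ satisfy $R+\delta<1-1/(\sqrt q-1)$. Then there are arbitrarily long linear codes over $\F_q$ with rate at least $R$ and relative distance at least $\delta$ that are invariant under a transitive group of coordinate permutations \cite{St}.
\end{enumerate}

\section{Stabilizers of separated subspaces}

A group with few blocks can be large for two reasons: it may contain many block scalar matrices, or large alternating groups. In this section we show that neither can move a separated subspace to many different positions.

\subsection{Primitive groups}

Call a component \emph{alternating} if its simple quotient is $A_m$ with $m\geq8$.

\begin{lemma}\label{lem:prim}
Let $H\leq\U(b)$ be a finite primitive group with center $Z$, and let $E_0$ be the product of its alternating components. Then $ZE_0/Z$ is a direct product of groups $A_m$ with $m\geq8$, and
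\[
\log[H:ZE_0]\leq C_1\log^2b,\qquad\text{where } C_1=C_0+10.
\]
\end{lemma}

\begin{proof}
We may assume that $b\geq2$. By Clifford's theorem and primitivity, $\C^b$ is isotypic for every normal subgroup of $H$. In particular, abelian normal subgroups consist of scalars. Thus $Z(E_0)=Z\cap E_0$, which gives the first claim.

Let $F$ be the Fitting subgroup, so that $Z(F)=Z$. If $F$ had nilpotency class $c\geq3$, the term $\gamma_{c-1}(F)$ of its lower central series would be abelian. It would then be central, which is impossible. Hence $F/Z$ is abelian. Every $x\in F\setminus Z$ is therefore conjugate to $\zeta x$ for a scalar $\zeta\neq1$, and has trace zero. So coset representatives of $F/Z$ are mutually orthogonal matrices, and $|F/Z|\leq b^2$.

The group $F$ is generated by $Z$ and at most $2\log b$ further elements. Consider the image of one of these elements $x$ under conjugation by an element of $H$. There are at most $b^2$ choices for its coset modulo $Z$. There are at most $b^2$ choices inside that coset, since $x^{|F/Z|}\in Z$ is fixed. Consequently
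\[
\log[H:C_H(F)]\leq8\log^2b .
\]

Let $E$ be the product of all the components of $H$, and let $T_1,\ldots,T_s$ be their simple quotients. The irreducible constituent of $E$ on $\C^b$ is a tensor product of irreducible representations of the components, of degrees $e_i\geq2$. Therefore $\sum_i\log e_i\leq\log b$ and $s\leq\log b$. As $E$ is perfect, $\Aut E$ embeds into $\Aut(T_1\times\cdots\times T_s)$, so
\[
[H:C_H(E)]\leq s!\prod_i|\Aut T_i| .
\]
By (F1), the normal subgroup $C_H(F)\cap C_H(E)$ is abelian, and so it equals $Z$. Multiply the two estimates and divide by $|ZE_0/Z|$. Using (F2) and (F3), we get
\[
\log[H:ZE_0]\leq8\log^2b+\log s!+s+C_0\sum_i\log^2e_i\leq(C_0+10)\log^2b. \qedhere
\]
\end{proof}

\subsection{Alternating components}

Let $S$ be $A_m$ or its double cover, with $m\geq8$. Every 3-cycle $\tau$ has a unique preimage $\tilde\tau\in S$ of order 3. These preimages form one conjugacy class, which is closed under inversion. In a representation of small degree they are close to the identity.

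\begin{lemma}\label{lem:cycles}
If $\chi$ is a nontrivial irreducible character of $S$ of degree $e$, then
\[
m\leq3e+2\qquad\text{and}\qquad 1-\frac{\chi(\tilde\tau)}{e}\leq\frac{12\log e}{m}.
\]
\end{lemma}

\begin{proof}
Take $r=\lfloor m/3\rfloor\geq m/4$ disjoint 3-cycles $\tau_1,\ldots,\tau_r$. A central extension of a 3-group by a group of order at most 2 is a direct product. Hence the $\tilde\tau_i$ generate an elementary abelian group $Q$ of order $3^r$. The kernel of $\chi$ is central, so $Q$ acts faithfully. This gives $r\leq e$ and the first inequality.

Suppose that a linear character $\omega$ of $Q$ occurs in $\chi$ and is nontrivial on exactly $j$ of the $\tilde\tau_i$. Any even number of the $\tau_i$ can be inverted, with the others fixed, by conjugation in $A_m$. Thus at least $2^{j-1}$ distinct conjugates of $\omega$ occur in $\chi$, and $j\leq1+\log e\leq2\log e$. It follows that
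\[
\sum_{i=1}^r\big(1-\re\omega(\tilde\tau_i)\big)=\frac{3j}{2}\leq3\log e .
\]
Averaging over the $e$ characters $\omega$ that occur in $\chi$ gives $r(1-\chi(\tilde\tau)/e)\leq3\log e$.
\end{proof}

For $\Omega\subset\{1,\ldots,m\}$, let $S(\Omega)$ be the subgroup generated by those $\tilde\tau$ for which $\tau$ is supported in $\Omega$.

\begin{lemma}\label{lem:omega}
Suppose that $S\leq G$, and let $e$ be the largest degree of an irreducible constituent of $S$ on $\C^d$. If $U$ is $\mu$-separated, then $S(\Omega)\leq G_U$ for some nonempty set $\Omega$ with
\[
m-|\Omega|\leq\frac{12\log e}{1-\mu}.
\]
\end{lemma}

\begin{proof}
Let $k=\dim U$, and let $\pi$ be the proportion of 3-cycles $\tau$ with $\tilde\tau\notin G_U$. The average $T$ of all the $\tilde\tau$ is a Hermitian operator. By Schur's lemma, it acts on a constituent with character $\chi$ as the scalar $\chi(\tilde\tau)/\chi(1)$. The number $1-\re\Tr(P_U\tilde\tau)/k$ is always nonnegative, and it is at least $1-\mu$ when $\tilde\tau\notin G_U$. Lemma \ref{lem:cycles} now gives
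\begin{equation}\label{eq:pi}
(1-\mu)\pi\leq1-\frac{\Tr(P_UT)}{k}\leq\frac{12\log e}{m}.
\end{equation}

Join two points of $\{1,\ldots,m\}$ if both are moved by a 3-cycle $\tau$ with $\tilde\tau\in G_U$. Let $\Omega$ be a largest connected component of this graph. Two random distinct points lie in the same component with probability at most $(|\Omega|-1)/(m-1)$. Hence $\pi\geq(m-|\Omega|)/m$, and \eqref{eq:pi} gives the stated bound.

A connected family of 3-cycles generates the alternating group on its support. So $G_U$ contains a preimage of every 3-cycle $\tau$ supported in $\Omega$. The fourth power of this preimage is $\tilde\tau$.
\end{proof}

\subsection{Arbitrary irreducible groups}

We now combine the preceding lemmas across the blocks.

\begin{proposition}\label{prop:family}
Suppose that $G$ has a block decomposition with $n$ blocks. Let $0\leq\mu<1$ and put $B=n\log^2d/(1-\mu)$. There is a family $\mathcal K$ of subgroups of $G$ with the following properties:
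\begin{enumerate}
\item every $\mu$-separated subspace is stabilized by some $K\in\mathcal K$,
\item $[G:K]\leq2^{(C_1+40)B}$ for all $K\in\mathcal K$,
\item $|\mathcal K|\leq2^{49B}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_i$ be the center of $G_i$, and let $E_i$ be the product of the alternating components of $G_i$. Let $N$ consist of the elements of $G$ that preserve every block $V_i$ and act on it by an element of $Z_iE_i$. This is a normal subgroup of $G$. By Lemma \ref{lem:prim},
\begin{equation}\label{eq:GN}
\log[G:N]\leq\log n!+C_1n\log^2b\leq(C_1+1)B .
\end{equation}

We first describe $N$. The subgroup $D$ of elements of $G$ that are scalar on each block is central in $N$, and $N/D$ embeds into $\prod_iZ_iE_i/Z_i$. Its image in each $Z_iE_i/Z_i$ is normal, so its projection to each simple factor is trivial or surjective. A subdirect product of nonabelian simple groups is isomorphic to the direct product of some of them. Hence
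\[
N/D\cong A_{m_1}\times\cdots\times A_{m_a},\qquad m_j\geq8,
\]
where possibly $a=0$. Let $S_j$ be the derived subgroup of the preimage of $A_{m_j}$. The $S_j$ are the components of $N$, and $N=DS_1\cdots S_a$. By (F2), each $S_j$ is $A_{m_j}$ or its double cover.

The group $N$ induces a normal subgroup of the primitive group $G_i$, so $V_i$ is $N$-isotypic. Its irreducible constituent is a tensor product of irreducible representations of the $S_j$, of degrees $e_{ij}$ with $\prod_je_{ij}\leq b$. Put $e_j=\max_ie_{ij}$. With Lemma \ref{lem:cycles}, we obtain
\begin{equation}\label{eq:ej}
\sum_j\log e_j\leq n\log d\qquad\text{and}\qquad m_j\leq3d+2\leq d^3.
\end{equation}

Now let $U$ be $\mu$-separated. Choose a set $\Omega_j$ for each $S_j$ as in Lemma \ref{lem:omega}, and put
\[
K=(D\cap G_U)\,S_1(\Omega_1)\cdots S_a(\Omega_a)\leq G_U .
\]
Let $\mathcal K$ be the family of all subgroups obtained in this way. Then (1) holds.

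For (2), we have by \eqref{eq:ej}
\begin{equation}\label{eq:NK}
\log[N:DK]=\sum_j\log[A_{m_j}:\Alt(\Omega_j)]\leq\sum_j(m_j-|\Omega_j|)\log m_j\leq36B .
\end{equation}
Cut the unit circle into $w=\lceil2\pi/\arccos\mu\rceil$ equal half-open arcs. Since $\arccos\mu\geq1-\mu$, we have $w\leq8/(1-\mu)$. Suppose that on every block two elements of $D$ act by scalars from the same arc. Then all eigenvalues of their quotient $g$ have real part greater than $\mu$. Hence $\re\Tr(P_Ug)>\mu\dim U$, and so $g\in G_U$. Therefore
\begin{equation}\label{eq:DK}
\log[DK:K]\leq\log[D:D\cap G_U]\leq n\log w\leq3B .
\end{equation}
Adding \eqref{eq:GN}, \eqref{eq:NK} and \eqref{eq:DK} gives (2).

For (3), the block scalar matrices that map $U$ into itself form a unital subalgebra of $\C^n$. Such a subalgebra is determined by a partition of $\{1,\ldots,n\}$. So there are at most $n^n\leq2^B$ possibilities for $D\cap G_U$. By \eqref{eq:ej}, the number of possibilities for the sets $\Omega_j$ is at most
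\[
\prod_j(m_j+1)^{12\log e_j/(1-\mu)}\leq(d^4)^{12n\log d/(1-\mu)}=2^{48B}. \qedhere
\]
\end{proof}

\section{The number of highly symmetric lines of an irreducible representation}

An isolated subspace is determined by its stabilizer, up to at most $d$ choices. Counting all the subgroups of $G$ would lose too much. We show instead that logarithmically many elements of the stabilizer already isolate the subspace.

\subsection{Isolation by few elements}

The averaging argument below is in the spirit of the Alon--Roichman theorem \cite{AR}.

\begin{lemma}\label{lem:halving}
Every finite group $H\leq\U(d)$ contains $t=\lceil2\log d\rceil$ elements, not necessarily distinct, such that a matrix commuting with all of them commutes with $H$.
\end{lemma}

\begin{proof}
Let $\rho$ be the unitary representation of $H$ on $d\times d$ matrices by conjugation. Let $W$ be the orthogonal complement of its fixed space, so that $\dim W<d^2$. For any subspace $Y\subset W$, the average of $\Tr(P_Y\rho(h))$ over $h\in H$ is zero. Choose $h$ with $\re\Tr(P_Y\rho(h))\leq0$, and let $Y'$ be the space of vectors of $Y$ that are fixed by $h$. Computing the trace in an orthonormal basis of $Y$ that extends one of $Y'$, we find
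\[
0\geq\dim Y'-(\dim Y-\dim Y').
\]
Thus $\dim Y'\leq\frac12\dim Y$. Starting from $Y=W$, we reach the zero space in at most $t$ steps.
\end{proof}

\begin{proposition}\label{prop:count}
A subgroup $K\leq G$ stabilizes at most $d\,[G:K]^{3\log d}$ isolated subspaces.
\end{proposition}

\begin{proof}
Fix a set of representatives of the cosets $G/K$. Let $U$ be isolated, with $K\leq G_U$. Choose $h_1,\ldots,h_t\in G_U$ as in Lemma \ref{lem:halving}, where $t\leq3\log d$. Let $r_i$ be the representative of $h_iK$. The group $H=\langle K,r_1,\ldots,r_t\rangle$ lies in $G_U$ and contains every $h_i$. Hence $H$ and $G_U$ have the same commutant.

The isotypic components of a representation are the images of the minimal central idempotents of its commutant. Since $U$ is an isotypic component for $G_U$, it is also one for $H$. There are at most $[G:K]^t$ possibilities for $H$, and each has at most $d$ isotypic components.
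\end{proof}

\subsection{The upper bounds}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $G\leq\U(d)$ be a finite irreducible group that has a block decomposition with $n$ blocks, and let $0\leq\mu<1$. Then:
\begin{enumerate}
\item the orbit of any $\mu$-separated subspace has at most $2^{Cn\log^2d/(1-\mu)}$ members,
\item at most $2^{Cn\log^3d/(1-\mu)}$ subspaces are both isolated and $\mu$-separated.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal K$ and $B$ from Proposition \ref{prop:family}. If $K\in\mathcal K$ stabilizes $U$, then the orbit of $U$ has size $[G:G_U]\leq[G:K]\leq2^{(C_1+40)B}$. By Proposition \ref{prop:count}, the number of subspaces in (2) is at most
\[
2^{49B}\cdot d\cdot2^{3(C_1+40)B\log d}.
\]
Both claims follow with $C=3C_1+170$.
\end{proof}

\begin{corollary}\label{cor:kiss}
Let $G$ be as in Theorem \ref{thm:upper}. A $G$-invariant kissing configuration whose vectors span isolated lines has at most $6\cdot2^{2Cn\log^3d}$ points.
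\end{corollary}

\begin{proof}
The lines are $1/2$-separated, and a complex line contains at most six points of a kissing configuration.
\end{proof}

We add some comments on these bounds.
\begin{itemize}
\item Corollary \ref{cor:kiss} allows any number of orbits, each taken with arbitrary phases. The 510-point configuration of \cite{Ga} has this form, with $n=1$.
\item Kissing numbers grow exponentially. Hence highly symmetric lines of a primitive group can form an optimal or record configuration only in finitely many dimensions.
\item More generally, a configuration as in Corollary \ref{cor:kiss} with at least $2^{cd}$ points, for a fixed $c>0$, forces the blocks to have dimension $O(\log^3d)$. For a single orbit the bound is $O(\log^2d)$.
\item Separation cannot be omitted. For $m\geq5$ the standard representation of $S_m$, of degree $m-1$, is primitive. The centered indicator vectors of subsets span $2^{m-1}-1$ isolated lines in it.
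\end{itemize}

\section{Examples}

The first example shows that both exponents of Theorem \ref{thm:upper} have the right order when $n=1$. The second gives highly symmetric line systems of exponential size. The last combines the two.

\subsection{Cubic phases and primitive groups}

Cubic phase functions are a classical source of low coherence \cite{Al}. They are known to be joint eigenvectors of subgroups of Clifford groups \cite{RHBM}. We place them on a projective space instead, where Weil's bound controls entire orbits. The stabilizers that we use resemble the regular affine groups of \cite{CDS}.

\begin{theorem}\label{thm:cubic}
Let $0<\mu<1$, let $p\geq49/\mu^2$ be a prime, and let $k\geq1$. The group $\PSL(2k+2,p)$ has a primitive representation of degree $d=p+p^2+\cdots+p^{2k+1}$ with an invariant system $\mathcal L$ of isolated lines such that:
\begin{enumerate}
\item $\mathcal L$ has coherence at most $\mu$,
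\item every orbit in $\mathcal L$ has at least $p^{k^2/2}\geq2^{\log^2d/(32\log p)}$ lines,
\item $|\mathcal L|\geq p^{k^3/6}\geq2^{\log^3d/(384\log^2p)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the projective space of $\F_p^{2k+2}$. Let $G=\PSL(2k+2,p)$ act on the functions $X\to\C$ with sum zero. This representation has degree $d=|X|-1$. It is irreducible because $G$ is doubly transitive on $X$. It is primitive because, by (F4), $G$ has no proper subgroup of index at most $d$.

\emph{Coherence.} Let $\ell$ be a nonzero linear form, and let $F$ be a cubic form that is not a multiple of $\ell^3$. Define a function on $X$ by
\[
u_{\ell,F}(v)=\begin{cases}\psi\big(F(v)/\ell(v)^3\big),&\text{if }\ell(v)\neq0,\\0,&\text{otherwise.}\end{cases}
\]
These functions have squared norm $p^{2k+1}$ and are permuted by $G$. We claim that any two of them are proportional or satisfy
\begin{equation}\label{eq:weil}
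|\langle u_{\ell,F},u_{\ell',F'}\rangle|\leq\frac{7}{\sqrt p}\,p^{2k+1}.
\end{equation}
We evaluate the inner product on the affine space $\ell=1$, which we split into $p^{2k}$ parallel lines.

Suppose first that $\ell'$ is proportional to $\ell$. After rescaling $F'$, we may assume that $\ell'=\ell$. If $F-F'$ is constant on $\ell=1$, then the functions are proportional. Otherwise it has degree $e\in\{1,2,3\}$ there. As $e<p$, its leading form is nonzero at some vector $w\in\ker\ell$. On each line with direction $w$ we sum $\psi$ of a polynomial of degree $e$. By (F5), this sum has modulus at most $2\sqrt p$.

Suppose now that $\ell$ and $\ell'$ are independent. Write $F/\ell^3=F_0/\ell^e$, where $\ell\nmid F_0$ and $e\in\{1,2,3\}$. The restriction of $F_0\ell'$ to $\ker\ell$ is a nonzero polynomial of degree at most $4<p$. So there is a vector $w\in\ker\ell$ with $F_0(w)\ell'(w)\neq0$. On a line $v+tw$ the phase is
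\[
R(t)=F_0(v+tw)-\frac{F'(v+tw)}{\ell'(v+tw)^3}.
\]
This function has a pole of order $e$ at infinity. Its only other possible pole has order at most 3 and lies at the zero $t_0$ of $\ell'(v+tw)$. By (F5), the sum over $t\neq t_0$ has modulus at most $6\sqrt p+1\leq7\sqrt p$. This proves \eqref{eq:weil}.

\emph{Isolation.} Use coordinates $(x_0,x,y,z)\in\F_p\times\F_p^k\times\F_p^k\times\F_p$. For a cubic form $f$ in $k$ variables, let $u_f=u_{\ell,F}$, where $\ell=x_0$ and $F=x_0^2z+x_0\,x\cdot y+f(x)$. On the chart $x_0=1$ we have $u_f=\psi\circ\Phi_f$, with
\[
\Phi_f(x,y,z)=z+x\cdot y+f(x).
\]
Summing over $z$ shows that $u_f$ has sum zero.

Let $\alpha,\beta\in\F_p^k$ and $\gamma\in\F_p$. Choose a matrix $M$ such that $f(x+\alpha)-f(x)-x\cdot Mx$ is an affine function of $x$. Then
\[
(x+\alpha)\cdot(y+\beta-Mx)+f(x+\alpha)-x\cdot y-f(x)
\]
is an affine function of $(x,y)$. Call its linear part $\lambda$. The map
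\[
(x,y,z)\longmapsto\big(x+\alpha,\ y+\beta-Mx,\ z+\gamma-\lambda(x,y)\big)
\]
is unipotent, so it defines an element of $G$. It changes $\Phi_f$ by a constant, and it sends the origin to $(\alpha,\beta,\gamma)$. Hence the stabilizer of the line $\C u_f$ is transitive on the chart.

Let $u$ be a function on which this stabilizer acts by the same character as on $u_f$. By transitivity, $u$ is a multiple of $u_f$ on the chart. The translation $z\mapsto z+x_0$ multiplies $u_f$ by a scalar other than 1 and fixes every point with $x_0=0$. So $u$ vanishes outside the chart. Thus $\C u_f$ is isolated.

\emph{Counting.} Let $\mathcal L$ be the union of the orbits of all the lines $\C u_f$. Claim (1) follows from \eqref{eq:weil}. The maps $y\mapsto y+Mx$ add arbitrary quadratic forms in $x$ to $\Phi_f$. So each orbit has at least $p^{k(k+1)/2}$ lines. Distinct cubic forms give distinct lines, so $|\mathcal L|\geq p^{\binom{k+2}{3}}$. Finally, $\log d\leq4k\log p$, which gives (2) and (3).
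\end{proof}

For $\mu=1/2$ one can take $p=197$.

\subsection{Kissing configurations of exponential size}

Theorem \ref{thm:upper} directs the search for large systems towards monomial groups. Lachaud and Stern \cite{LS} obtained exponentially large kissing configurations by concatenating algebraic geometry codes. We apply the same idea to the transitive codes of \cite{St}, with an inner code that preserves transitivity.

\begin{theorem}\label{thm:exp}
For every $0<\mu<1$ there is $c>0$ such that, for infinitely many $d$, the space $\R^d$ contains a highly symmetric system of at least $2^{cd}$ lines with coherence at most $\mu$. For $\mu=1/2$, any $c<9/85=0.1058\ldots$ is admissible.
\end{theorem}

\begin{proof}
Let $q$ be a power of 4, let $\tr:\F_q\to\F_2$ be the trace, and let $\Theta\leq\F_q^\times$ have order $s$. Let $\mathcal C\subset\F_q^N$ be a linear code with rate at least $R$ and relative distance at least $\delta$. Assume that $\mathcal C$ is invariant under a transitive permutation group $\Gamma$.

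Let $\Lambda$ be the set of distinct functionals on $\mathcal C$ of the form $x\mapsto\tr(\theta x_i)$, where $1\leq i\leq N$ and $\theta\in\Theta$. Put $d=|\Lambda|\leq sN$. The group $\Gamma\times\Theta$ acts on $\mathcal C$, and it acts transitively and compatibly on the pairs $(i,\theta)$. So it is transitive on $\Lambda$, and every functional in $\Lambda$ arises from equally many pairs.

For $x\in\mathcal C$, let $D_x$ be the diagonal matrix with entries $(-1)^{\lambda(x)}$, $\lambda\in\Lambda$. The permutation matrices of $\Gamma\times\Theta$ normalize the group of all $D_x$. Let $G$ be the finite group generated by these two groups. The coordinate lines afford distinct characters of the diagonal group and are permuted transitively, so $G$ is irreducible over $\C$. The line spanned by $v_0=(1,\ldots,1)/\sqrt d$ is the entire fixed space of $\Gamma\times\Theta$, so it is isolated. Its orbit is spanned by the vectors $v_x=D_xv_0$. We have
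\[
\langle v_x,v_{x'}\rangle=\frac1{sN}\sum_{i=1}^N\eta(x_i-x_i'),\qquad\text{where }\eta(a)=\sum_{\theta\in\Theta}(-1)^{\tr(\theta a)} .
\]

For general $\mu$, choose $q$ with $1/(\sqrt q-1)<\mu$ and take $\Theta=\F_q^\times$. Then $\eta(a)=-1$ for $a\neq0$. By (F6), we can take $\delta=1-\mu$ and a fixed $R>0$. For $x\neq x'$ the inner products then lie in $[-1/(q-1),\mu]$.

For $\mu=1/2$, take $q=256$ and $s=17$. The words $(\tr(\theta a))_{\theta\in\Theta}$ form the even subcode of the binary quadratic residue code of length 17. This is a $[17,8]$ code with nonzero weights $6,8,10,12$ \cite{MS}. Thus $\eta(0)=17$, and $-7\leq\eta(a)\leq5$ for $a\neq0$. With $\delta=17/24$ we get, for $x\neq x'$,
\[
-\frac7{17}\leq\langle v_x,v_{x'}\rangle\leq1-\frac{12}{17}\delta=\frac12 .
\]
By (F6), any rate $R<1-17/24-1/15=9/40$ is possible.

In both cases the orbit has $|\mathcal C|\geq q^{RN}\geq2^{cd}$ lines, where $c=R\log q/s$. In the second case $c$ approaches $(9/40)(8/17)=9/85$. Finally, $|\mathcal C|\leq2^d$ shows that $d\to\infty$ as $N\to\infty$.
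\end{proof}

For $\mu=1/2$, the vectors $\pm v_x$ form a highly symmetric kissing configuration with more than $2^{d/10}$ points.

\subsection{Intermediate numbers of blocks}

Take a monomial group of degree $n$ from Theorem \ref{thm:exp} and a primitive group of degree $b$ from Theorem \ref{thm:cubic}, for the same $\mu$. Their tensor product is irreducible, and it has a block decomposition with $n$ blocks of dimension $b$. Tensor products of isolated lines are isolated, and the coherence stays at most $\mu$. We obtain highly symmetric systems of at least $2^{cn}$ lines, where $n$ and $b$ can be made large independently. So the factor $n$ in Theorem \ref{thm:upper} is sharp up to powers of $\log d$.

Table \ref{tab:sizes} collects the results. The upper bounds in its last row follow from the volume bound for spherical codes.

\begin{table}[htbp]
\centering
\caption{Largest possible order of $\log|\mathcal L|$ at a fixed coherence $0<\mu<1$. The lower bounds hold for infinitely many $d$.}\label{tab:sizes}
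\begin{tabular}{l|c|c}
\toprule
Groups of degree $d$ & One highly symmetric system & Union for one group\\
\midrule
primitive & $\log^2d$ & $\log^3d$\\
with $n$ blocks & between $n$ and $n\log^2d$ & between $n$ and $n\log^3d$\\
all irreducible & $d$ & $d$\\
\bottomrule
\end{tabular}
\end{table}

It remains open whether highly symmetric kissing configurations can reach the size $(2/\sqrt3)^{d+o(d)}$.

\end{document}
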